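\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{itheorem}{Theorem}
\newtheorem{icorollary}[itheorem]{Corollary}
\renewcommand{\theitheorem}{\Alph{itheorem}}
\theoremstyle{definition}
\newtheorem{problem}{Question}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\gS}{\mathfrak{S}}
\newcommand{\gI}{\mathfrak{I}}
\newcommand{\Chow}{\mathrm{CH}}
\newcommand{\td}{\mathrm{td}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\rr}{\mathrm{rr}}
\newcommand{\Fr}{\mathrm{Fr}}
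\newcommand{\Shom}{\mathcal{H}om}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[Commutativity of Hecke operators]{Commutativity of Hecke operators on unitary Rapoport--Zink spaces via the geometry of $p$-isogenies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li, Rapoport and Zhang defined Hecke operators on the $K$-groups of unitary Rapoport--Zink spaces of signature $(1,n-1)$ and conjectured that they commute. We prove this with rational coefficients, for every $n$ and every $p$-adic field with $p$ odd, and so obtain an action of the spherical Hecke algebra. The proof uses the Riemann--Roch theorem to write each operator as a horizontal cycle plus a class in characteristic $p$. We express the latter in terms of the Hodge line bundle and top-dimensional cycles on the space of $p$-isogenies, and we show that these cycles lie in a commutative ring.
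\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
Consider a modular curve over $\Z_p$ of level prime to $p$. By a theorem of Katz and Mazur~\cite[Ch.~6]{KM}, the scheme classifying isogenies of degree $p^m$ is finite and flat over it. The Hecke correspondences at $p$ and their composites are therefore determined, as cycles, by their generic fibres, and they commute because they do so in characteristic zero.

This reasoning breaks down for unitary Shimura varieties at an inert prime, and for the Rapoport--Zink spaces which uniformize their basic loci. The maps which change the parahoric level have fibres of positive dimension, and their fibre products can have vertical components of excess dimension. In order to state an arithmetic fundamental lemma for the whole spherical Hecke algebra, Li, Rapoport and Zhang~\cite{LRZ} attached to each member of a set of polynomial generators an operator on $K$-groups with supports, built from derived pull-backs and push-forwards along these maps. They conjectured~\cite[\S5]{LRZ} that the operators commute, and their definition of the operator attached to a general Hecke function is conditional on this. Their correspondences also underlie Howard's conjectural extension of the arithmetic Siegel--Weil formula~\cite{Ho}. For $n\le 3$ there is only one generator. We prove the conjecture, with rational coefficients, for all $n$.

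Commutativity was known in two related settings. For the correspondences used by Li and Mihatsch~\cite{LM} the projections are finite and flat. For moduli of $\GL_2$-shtukas, Yun and Zhang~\cite{YZ} deduce it for cycles from a dimension estimate. The corresponding estimate in our setting goes back to B\"ultel and Wedhorn~\cite{BW} and Koskivirta~\cite{Ko}, and we use it in the same way. However, it controls only the leading term of a class in $K$-theory. The operators of \cite{LRZ} also have terms of lower dimension, supported in characteristic $p$, and these are the subject of this paper.

\subsection{The commutativity theorem}
Let $p$ be an odd prime, and let $F_0$ be a finite extension of $\Q_p$ with uniformizer $\varpi$ and residue field of order $q=p^f$. Let $F/F_0$ be the unramified quadratic extension, $O$ the ring of integers of its completed maximal unramified extension, and $k$ the residue field of $O$.

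For even $t$ with $0\le t\le n$, let $\CN^{[t]}$ be the Rapoport--Zink space over $O$ of framed basic strict $\CO_{F_0}$-modules with an $\CO_F$-action of signature $(1,n-1)$ and a polarization whose kernel is killed by $\varpi$ and has order $q^{2t}$. Put $\CN=\CN^{[0]}$. Let $\CN^{[0,t]}\subset\CN\times\CN^{[t]}$ be the locus where a fixed isogeny between the framing objects lifts, as in \cite[\S5]{LRZ}. These formal schemes are regular, and the projections
$$\CN\stackrel{a}{\longleftarrow}\CN^{[0,t]}\stackrel{b}{\longrightarrow}\CN^{[t]}$$
are proper. For a closed formal subscheme $A\subset\CN$, let $K^A(\CN)$ be the Grothendieck group of bounded coherent complexes whose cohomology is locally killed by a power of the ideal of $A$. Put $\CT^t(A)=a(b^{-1}(b(a^{-1}A)))$. The operator of \cite{LRZ} is
$$\T^t=Ra_*\,Lb^*\,Rb_*\,La^*:\ K^A(\CN)\longrightarrow K^{\CT^t(A)}(\CN).$$

\begin{itheorem}\label{thm:A}
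Let $t,t'$ be even integers between $0$ and $n$. There is an integer $N\ge1$ such that, for every closed formal subscheme $A\subset\CN$, the map
$$\T^t\circ\T^{t'}-\T^{t'}\circ\T^t:\ K^A(\CN)\longrightarrow K^{\CT^t\CT^{t'}(A)\,\cup\,\CT^{t'}\CT^t(A)}(\CN)$$
is killed by $N$.
\end{itheorem}

The spherical Hecke algebra with rational coefficients of the unramified unitary group in $n$ variables is the polynomial ring on the atomic functions $\phi_t$, for even $t$ with $0<t\le n$ (see \cite[\S4]{LRZ}). Here $\phi_t$ counts the vertex lattices of type $t$ contained in two given self-dual lattices.

\begin{icorollary}
The assignment $\phi_t\mapsto\T^t$ extends to an action of the spherical Hecke algebra on $\varinjlim_A K^A(\CN)\otimes\Q$, for any directed family of supports stable under the $\CT^t$.
\end{icorollary}

In particular the intersection numbers in the conjectural arithmetic fundamental lemma of \cite{LRZ} do not depend on an ordering of the generators.

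\subsection{Cycles on the space of isogenies}
We deduce Theorem~\ref{thm:A} from a global identity (Theorem~\ref{thm:global}). Let $S$ be a smooth integral model of a unitary Shimura variety, of relative dimension $d=n-1$ over $O$, and let $I$ be the space of quasi-isogenies between its points. The operator $\T^t$ has a kernel supported on a closed subset $I_t\subset I$. In \S\ref{sec:RR} we convert this kernel into the sum of a horizontal cycle and a class $v_t$ on the special fibre $I_{t,k}$.

We call a $d$-dimensional cycle on $I_k$ {\em intrinsic} if its formal germ at each point depends only on the corresponding quasi-isogeny of $p$-divisible groups (see \S\ref{sss:intrinsic}). Let $\ell$ and $\ell'$ be the first Chern classes of the rank one parts of the Lie algebras of the source and target.

\begin{itheorem}\label{thm:C}
\begin{enumerate}
\item The intrinsic $d$-cycles on $I_k$ form a commutative ring under convolution.
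\item The class $v_t$ is a $\Q$-linear combination of classes $\ell^i\ell'^j\cap C$, where $C$ is an intrinsic $d$-cycle on $I_{t,k}$.
\end{enumerate}
\end{itheorem}

The convolution ring of top-dimensional cycles was introduced by Faltings and Chai~\cite[Ch.~VII]{FC}, and studied for unitary groups in \cite{BW,Ko}. We prove (1) in \S\ref{sec:intrinsic} by Gelfand's trick. We prove (2) in \S\ref{sec:vertical} by showing that $v_t$ comes from a stack of pairs of lattices whose Chow group has explicit generators. The relation between Chern classes and Frobenius used there is the one exploited by van der Geer~\cite{vdG} and Brokemper~\cite{Br}, and the stack is a truncated Hecke stack of local shtukas in the sense of Xiao and Zhu~\cite{XZ}. Their cohomological theory suggests that spherical Hecke correspondences should be central in characteristic $p$. Theorem~\ref{thm:C} gives the instance of this that we need at the level of Chow groups with supports.

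\subsection{Questions}
Two problems are left open.

\begin{problem}
Can one take $N=1$ in Theorem~\ref{thm:A}? Our proof uses rational coefficients throughout and says nothing about torsion.
\end{problem}

\begin{problem}
Is there a closed formula for $v_t$ in terms of $\ell$, Frobenius and the Hecke cycles?
\end{problem}

\section{Unitary Shimura varieties}

We may assume that $n\ge4$ and $t,t'>0$. We write $t=2r$ and $d=n-1$. The index $j$ runs through $\{-,0,+\}$ unless stated otherwise, and $-j$ has the evident meaning. Cycles and Chow groups have rational coefficients.

\subsection{Integral models}

\subsubsection{The moduli problem}
Choose a CM field $E$ with $E\otimes\Q_p=F$, compatibly with conjugation. Identify its complex embeddings with the embeddings $F\to\ol F$, and let $\varphi_0$ be the inclusion. Let $\Psi$ be the set of $2f$ embeddings of the maximal unramified subfield of $F$, and let $\psi_0$ be the restriction of $\varphi_0$. Conjugation acts freely on $\Psi$, and we choose a set of representatives $\Psi_0$ containing $\psi_0$.

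Take an $n$-dimensional hermitian space over $E$, split at $p$, of signature $(1,n-1)$ at $\varphi_0$ and $(0,n)$ at the other embeddings lying over $\Psi_0$. It gives a PEL datum with a self-dual lattice at $p$. Fix a sufficiently small level away from $p$. For each of the parahoric levels $[0]$, $[t]$ and $[0,t]$, the moduli problem of \cite[Def.~6.9]{RZ} is represented by a quasi-projective scheme over $\CO_F$. After base change to $O$ we obtain projective morphisms
$$S=S_{[0]}\stackrel{a}{\longleftarrow}S_{[0,t]}\stackrel{b}{\longrightarrow}S_{[t]},$$
which are finite \'etale on generic fibres. Over $S_{[0,t]}$ there is a chain of abelian schemes $A_-\to A_0\to A_+$, with $A_{-j}$ dual to $A_j$ up to prime-to-$p$ isogeny. The map $a$ retains $A_0$, and $b$ retains $A_\pm$.

The determinant condition says that $\mathrm{Lie}(A_j)_\psi=0$ for $\psi\in\Psi_0-\{\psi_0\}$, and that $\CL_j=\mathrm{Lie}(A_j)_{\psi_0}$ is a line bundle on which $\CO_F$ acts through $\varphi_0$. The remaining parts of the Hodge filtration are determined by duality. We put $\ell_j=c_1(\CL_j)$.

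\subsubsection{Local structure}\label{sss:local}
Let $\CH_j$ be the largest quotient of $H_1^{\mathrm{dR}}(A_j)$ on which $\CO_F$ acts through $\varphi_0$. These are vector bundles of rank $n$ which form a periodic chain
$$\CH_-\longrightarrow\CH_0\longrightarrow\CH_+\longrightarrow\CH_-$$
with composite $\varpi$, locally isomorphic to a constant lattice chain. The cokernels of the three arrows, in this order, are vector bundles $\CG_-$, $\CG_+$, $\CG_0$ on the special fibre, of ranks $r$, $r$, $n-2r$. The $\CL_j$ form a quotient chain, and we let $D_-$, $D_+$, $D_0$ be the zero loci of its three arrows.

Whatever the ramification of $F_0$, the local model is thus the scheme of rank one quotients of a lattice chain. Its structure is well known (see \cite[3.69]{RZ} and \cite{Go}). The scheme $S$ is smooth over $O$, and $S_{[t]}$ and $S_{[0,t]}$ are strictly semistable, all of relative dimension $d$. The divisors $D_j$ are smooth over $k$, and their sum is the special fibre; $D_0$ is empty if $n=2r$. The zero locus $Y\subset S_{[t]}$ of $\CL_-\to\CL_+$ is a smooth divisor, and
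\begin{equation}\label{eqn:bY}
b^*Y=D_-+D_+.
\end{equation}

\subsubsection{Isogenies and uniformization}\label{sss:unif}
Let $I$ classify triples $(x,y,\phi)$, where $x$ and $y$ are points of $S$, and $\phi$ is an $E$-linear quasi-isogeny between them which respects the level structures and respects the polarizations up to a $p$-adic unit. The locus where $p^m\phi$ is integral is a scheme, projective over $S$ by either projection $p_1$, $p_2$. All closed subsets, cycles and sheaves on $I$ are understood to be supported on one of these loci. There is a composition map $c:I\times_SI\to I$, and a transposition $z\mapsto z^\dagger$.

Let $I_t\subset I$ be the image of
$$W_t=S_{[0,t]}\times_{S_{[t]}}S_{[0,t]},$$
and let $Z\subset I$ be the union of the images of $W_t\times_SW_{t'}$ and $W_{t'}\times_SW_t$. We write $\rho$ for any of these maps to $I$.

For $x\in S(k)$, let $X_x$ be its $p$-divisible group with additional structure. Let $\CN_x$ be the Rapoport--Zink space of quasi-isogenies from $X_x$ which respect the polarization up to a unit. There is a morphism $\CN_x\to S$ inducing isomorphisms on completed local rings~\cite[Ch.~6]{RZ}. The same holds at the other two levels, and the resulting squares with $a$ and $b$ are Cartesian. At each level the basic locus is the union of the images of finitely many irreducible components of such spaces~\cite[Thm.~6.30]{RZ}.

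If $x$ is basic, these spaces are $\CN$, $\CN^{[t]}$ and $\CN^{[0,t]}$. For $F_0\ne\Q_p$ this is Mihatsch's comparison of absolute and relative Rapoport--Zink spaces~\cite[\S3]{Mi}. His equivalence is functorial and compatible with duals, so it applies to polarized chains.

\subsection{Dieudonn\'e theory}

\subsubsection{Lattices}\label{sss:lattices}
For a perfect $k$-algebra $R$, put $O_R=W(R)\otimes_{W(k)}O$, and let $\sigma$ be its $\CO_{F_0}$-linear $q$-Frobenius. Let $M=\bigoplus_\psi M_\psi$ be the covariant Dieudonn\'e module of an $R$-point of $S$. Then $H=M_{\psi_0}$ is projective of rank $n$ over $O_R$, and the polarization identifies $M_{\ol\psi_0}$ with $H^\vee$. For $\psi\ne\psi_0,\ol\psi_0$, the module $(VM)_\psi$ is $M_\psi$ or $pM_\psi$. Dividing $V^f$ by a fixed power of $p$ therefore gives a $\sigma^{-1}$-linear map
$$\beta:H^\vee\longrightarrow H$$
with cokernel $\CL_0$, and $(H,\beta)$ determines $M$.

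For a lattice $H'\subset H[1/p]$, put $H'^\sharp=\beta(H'^\vee)$. This operation reverses inclusions, and $H'^{\sharp\sharp}=\tau H'$ where $\tau=q^{-1}V^{2f}$. Dieudonn\'e theory gives the following descriptions.
\begin{itemize}
\item The points of $I$ with source $(H,\beta)$ are the lattices $H'$ containing $H'^\sharp$ with colength one.
\item The points of $S_{[0,t]}$ over $(H_0,\beta)$ are the chains $\varpi H_+\subset H_-\subset H_0\subset H_+$, in which the last two inclusions have colength $r$, such that $H_{-j}^\sharp\subset H_j$ for all $j$. We have $\CL_j=H_j/H_{-j}^\sharp$.
\item The fibres of $b$ are obtained by fixing $H_\pm$ and varying $H_0$.
\end{itemize}
We use these as descriptions of perfections of schemes, inside the Witt vector affine Grassmannian of \cite{Zhu,BS}.

\begin{lemma}\label{lem:chern}
Given a chain $(H_j)$ as above over the perfection of a smooth $k$-scheme, the Chern classes of the $\CG_j$ are polynomials in $\ell_-,\ell_0,\ell_+$ with rational coefficients.
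\end{lemma}
\begin{proof}
The map $\beta$ induces linear maps $\beta_j:(\sigma^{-1})^*\CG_{-j}^\vee\to\CG_j$. For example $\beta_-$ is the natural map $H_0^\sharp/H_+^\sharp\to H_0/H_-$. Its kernel $(H_-\cap H_0^\sharp)/H_+^\sharp$ and its cokernel $H_0/(H_-+H_0^\sharp)$ are also those of $\CL_-\to\CL_0$. In the same way each $\beta_j$ has the same kernel and cokernel as the arrow defining $D_j$. Since $\sigma^*$ multiplies $\ch_i$ by $q^i$, it follows that
$$\ch_i(\CG_j)-(-q)^{-i}\ch_i(\CG_{-j})\in\Q[\ell_-,\ell_0,\ell_+].$$
For $i>0$ these relations can be solved for the $\ch_i(\CG_j)$.
\end{proof}

\subsubsection{Ordinary points}\label{sss:ord}
A geometric point of $S_k$ is basic if all slopes of $\tau$ are zero. We call it {\em ordinary} if it is $\mu$-ordinary, which means that the slopes are $1,0,\dots,0,-1$.

Let $(H_j)$ be a chain over an ordinary point. Both $H_j$ and $\tau H_j$ contain $H_{-j}^\sharp$ with colength one, so $\varpi\tau$ and $\varpi\tau^{-1}$ preserve $H_j$. By Fitting's lemma, $H_j$ is the sum of its slope components $H_j^1$, $H_j^0$, $H_j^{-1}$. Comparing colengths then shows that $\tau H_j^0=H_j^0$ and
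\begin{equation}\label{eqn:ord}
H_{-j}^\sharp=H_j\cap\tau H_j=\varpi H_j^1\oplus H_j^0\oplus H_j^{-1}.
\end{equation}
The $\tau$-fixed vectors in $H_0^0$ form a self-dual hermitian $\CO_F$-lattice $\Lambda$ of rank $n-2$, and $\beta$ identifies $H_0^{-1}$ with the twisted dual of $H_0^1$. By Lang's theorem, $(H_0,\beta)$ is unique up to isomorphism.

The same argument applies to the target of an ordinary point of $I_k$, which therefore has the form
$$H'=\varpi^hH^1\oplus H'^0\oplus\varpi^{-h}H^{-1},$$
with $H'^0$ spanned by a second self-dual lattice $\Lambda'$. We call $h$ the {\em height} of the point. It is locally constant on the ordinary locus and additive under composition.

\begin{lemma}\label{lem:ord}
\begin{enumerate}
\item The quasi-isogeny of $p$-divisible groups at an ordinary $k$-point of $I$ is determined up to isomorphism by $h$ and the relative position of $\Lambda$ and $\Lambda'$. If $h=0$, it is isomorphic to its inverse.
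\item All ordinary $k$-points of $D_-$ have isomorphic chains of $p$-divisible groups. The same holds for $D_+$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first assertion follows from the description above. By the Cartan decomposition, any two self-dual lattices are interchanged by an element of the unitary group, which gives the rest of (1).

For (2), write $H_-^1=\varpi^uH_0^1$ and $H_-^{-1}=\varpi^vH_0^{-1}$. By (\ref{eqn:ord}), $H_-$ determines $H_+$, and $H_+^1=\varpi^{-v}H_0^1$. Hence $u,v\ge0$ and $u+v\le1$. Since $\CL_j=H_j^1/\varpi H_j^1$, we have $(u,v)=(1,0)$ on $D_-$ and $(u,v)=(0,1)$ on $D_+$. In either case $H_-^0$ corresponds to an isotropic subspace of $\Lambda/\varpi\Lambda$ of dimension $r-1$. These form one orbit under the unitary group of $\Lambda$, by Witt's theorem.
\end{proof}

\subsubsection{Dimensions}\label{sss:dim}
We use the following known results.

(a) The basic locus of $S_k$ is non-empty, and since $S_k$ is smooth, its ordinary locus is dense (\cite{KMS}; the density is due to Wedhorn~\cite{We} for unramified $F_0$).

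(b) The scheme $\CN_{\mathrm{red}}$ has pure dimension $\lfloor d/2\rfloor$, and each irreducible component is stable under $H\mapsto\tau H$. If $n$ is odd, the components are indexed by the self-dual lattices in an $n$-dimensional hermitian space, equivariantly for the action of its unitary group by change of framing (\cite{VW}; see \cite{Cho} for general $F_0$).

(c) The datum is fully Hodge--Newton decomposable~\cite{GHN}. In particular, for non-basic $\beta$ the varieties of lattices and chains in \S\ref{sss:lattices} have dimension zero. For basic $\beta$, consider the variety of complete periodic chains $(H_j)_{j\in\Z}$ in which $H_{-j}^\sharp\subset H_j$ has colength one. It is the union of the affine Deligne--Lusztig varieties of those admissible elements $w$ which are themselves basic, and each has dimension equal to the length of $w$. It maps onto the variety of chains of type $[0,t]$ by \cite{He}.

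Let $\lambda_s=(1^s,0^{n-2s},(-1)^s)$.

\begin{lemma}\label{lem:dim}
\begin{enumerate}
\item Every irreducible closed subset of $I_k$ has dimension at most $d$. If equality holds, then either it is generically ordinary, or $n$ is odd and it is the image of $V\times V'$ for two components $V,V'$ of $\CN_{\mathrm{red}}$.
\item The ordinary locus is dense in $D_-$ and in $D_+$.
\item The set $I_{t,k}$ consists of all points at which $H$ and $H'$ have relative position $\lambda_s$ for some $s\le r$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Over the non-basic locus $p_1$ is quasi-finite by (c), so the claim there follows from (a). Over the basic locus it follows from (b) and uniformization.

(2) A component of $D_\pm$ which is not contained in the basic locus is generically finite over $S_k$, hence generically ordinary. It remains to show that the basic locus of $D_\pm$ has dimension less than $d$. Admissible elements correspond to non-empty subsets $\Sigma\subset\Z/n\Z$, recording the $j$ for which $\CL_{j-1}\to\CL_j$ vanishes, and the length is $n-|\Sigma|$. The element with $\Sigma=\{j\}$ is translation by the $j$th basis vector $e_j$. Its Newton point is a non-zero multiple of $e_j-e_{1-j}$, so it is basic only if $n$ is odd and $j=(n+1)/2$. In that case $r<j\le n-r$, so the corresponding chains do not map to $D_-\cup D_+$. Now apply (c).

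(3) Every point of $I_{t,k}$ has such a relative position. Conversely, suppose that $H$ and $H'$ have relative position $\lambda_s$ with $0<s\le r$, and put $H_-=H\cap H'$ and $H_+=H+H'$. Then
$$H_+^\sharp=H^\sharp\cap H'^\sharp\subset H_-\quad\mbox{and}\quad H_-^\sharp=H^\sharp+H'^\sharp\subset H_+,$$
so we obtain a point $w$ of $W_{2s}$. Near $w$ the map $W_{2s,k}\to I_k$ is injective, so $W_{2s,k}$ has dimension at most $d$ there. On the other hand $W_{2s}$ has dimension at least $d+1$ at every closed point, because $b$ is a local complete intersection morphism of relative dimension zero. Hence $w$ lies in the closure of the generic fibre. In characteristic zero we have $I_{2s}\subset I_t$, since a vertex lattice of type $2s$ contains one of type $t$. Thus $\rho(w)\in I_t$. The diagonal lies in $I_t$ for the same reason.
\end{proof}

\section{The Riemann--Roch decomposition}\label{sec:RR}

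\subsection{Todd classes}

\subsubsection{Generalities}\label{sss:gen}
We use intersection theory for quasi-projective $O$-schemes as in \cite[Ch.~6, 17, 18 and \S20.1]{Fu}. Let $G_0$ denote the Grothendieck group of coherent sheaves. A local complete intersection morphism $g$ has a virtual tangent bundle $T_g$ and refined pull-backs $g^!$ on $\Chow$ and on $G_0$, the latter given by alternating sums of Tor sheaves. The Riemann--Roch isomorphism $\rr:G_0(\cdot)\otimes\Q\to\Chow(\cdot)$ commutes with proper push-forward and satisfies
\begin{equation}\label{eqn:rr}
\rr(g^!\xi)=\td(T_g)\cap g^!\,\rr(\xi).
\end{equation}
Let $i:\Spec k\to\Spec O$ be the inclusion. Its normal bundle is trivial, so $i^!i_*=0$.

If $B$ is smooth over $k$, evaluation on $[B]$ identifies the bivariant classes of a morphism $X\to B$ with $\Chow(X)$ \cite[Prop.~17.4.2]{Fu}. For classes $\alpha,\alpha'$ on closed subsets $C,C'$ of $I_k$, we define the {\em convolution}
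$$\alpha*\alpha'=c_*\Delta_{S_k}^!(\alpha\times\alpha')\in\Chow\big(c(C\times_SC')\big).$$
Equivalently, we apply to $\alpha$ the bivariant class of $p_1:C'\to S_k$ defined by $\alpha'$, and push forward. Convolution is associative, and transposition reverses it.

\subsubsection{The Kodaira--Spencer isomorphism}
The maps $a$ and $b$ are local complete intersection morphisms of relative dimension zero, since their sources and targets are regular of the same dimension.

\begin{proposition}\label{prop:todd}
Each of $\td(T_a)$ and $\td(T_b)$ has the form
$$1+c_1(\CO(D_-))P_-+c_1(\CO(D_+))P_+$$
with $P_\pm\in\Q[\ell_-,\ell_0,\ell_+]$.
\end{proposition}
\begin{proof}
The classes of $D_-$, $D_+$, $D_0$ are $\ell_0-\ell_-$, $\ell_+-\ell_0$, $\ell_--\ell_+$. Let $\mathfrak a\subset\Q[\ell_-,\ell_0,\ell_+]$ be the ideal generated by the first two; it contains the third. It suffices to show that $\ch(T_a)$ and $\ch(T_b)$ lie in $\mathfrak a$.

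At each level, let $T^{\log}$ be the sheaf of $O$-linear derivations. By semistability it is the dual of the vector bundle of logarithmic differentials. The residue sequence shows that its Chern character and that of the virtual tangent bundle over $O$, pulled back to $S_{[0,t]}$, agree modulo $\mathfrak a$.

Let $\CE=\Shom(\CH_\bullet,\CL_\bullet)$ be the sheaf of morphisms of chains. Locally $\CH_\bullet$ is a sum of $n$ chains of rank one, each freely generated by a section of some $\CH_j$, and such a summand contributes a copy of $\CL_j$ to $\CE$. So $\CE$ is a vector bundle whose formation commutes with pull-back, and the quotient map is a nowhere vanishing section of it. Grothendieck--Messing theory identifies $T^{\log}$ with $\Shom(\ker(\CH_\bullet\to\CL_\bullet),\CL_\bullet)$, so restriction gives a map $\CE/\CO\to T^{\log}$. Where at most one arrow of $\CL_\bullet$ vanishes, $\CL_\bullet$ is locally freely generated by one section and the quotient map splits. Our map of vector bundles is therefore an isomorphism in codimension one, hence everywhere.

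Now work on $S_{[0,t]}$. Omit a term $j$ of the chain, with predecessor $j'$ and successor $j''$, and let $\CE'$ be the bundle attached to the shorter chain. The local description above gives an exact sequence
$$0\to\CE\to\CE'\to\Shom(\CH_j/\CH_{j'},\,\CL_{j''}/\CL_j)\to0.$$
For $b$ we omit the term $0$, and for $a$ we omit first $-$ and then $+$. In each case the last sheaf is filtered by direct images of bundles $\CG_u^\vee\otimes\CL_v$ on the smooth divisors $D_w$. By Lemma~\ref{lem:chern}, the class of such a bundle in $K_0(D_w)\otimes\Q$ is a polynomial in the classes of the $\CL_j$. Its direct image is the product of that polynomial with $1-[\CO(-D_w)]$, and so has Chern character in $\mathfrak a$.
\end{proof}

\subsection{Horizontal and vertical terms}
Let $a',b'$ be the maps for $t'$. The kernel of the composite of the two Hecke operators is
$$\kappa_{t,t'}=\rho_*\,b'^!a'^!b^!a^![\CO_S]\in G_0(Z).$$
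Here $b^!a^![\CO_S]$ is a class on $W_t$, which we view over $S$ through its second factor. Put
$$T_t=\rho_*b^!a^![S],\qquad\ol T_t=i^!T_t,\qquad T_{t,t'}=\rho_*b'^!a'^!b^!a^![S].$$
For $D=D_\pm$, let $a_D:D\to S_k$ and $b_D:D\to Y$ be the restrictions of $a$ and $b$. On $W_t$ we have the classes $\ell_\pm$, and the two pull-backs $\ell,\ell'$ of $\ell_0$.

\begin{proposition}\label{prop:dec}
There are classes $v_t\in\Chow(I_{t,k})$, each a sum of terms
\begin{equation}\label{eqn:term}
\rho_*\big(P\cap b_{D'}^!a_D^![S_k]\big),\qquad D,D'\in\{D_-,D_+\},\quad P\in\Q[\ell_-,\ell_+,\ell,\ell'],
\end{equation}
such that in $\Chow(Z)$ we have
$$\td(p_1^*T_S)^{-1}\cap\rr(\kappa_{t,t'})=T_{t,t'}+i_*\big(\ol T_t*v_{t'}+v_t*\ol T_{t'}\big).$$
\end{proposition}
\begin{proof}
Consider the bivariant class $\theta_t=\td(T_b)\,b^!\,\td(T_a)\,a^!$ of $W_t\to S$. By (\ref{eqn:rr}), the left-hand side is $\rho_*\theta_{t'}\theta_t[S]$. By Proposition~\ref{prop:todd}, $\theta_t-b^!a^!$ is a sum of polynomial multiples of $b^!c_1(\CO(D))a^!$ and $c_1(\CO(D'))b^!a^!$, with $D,D'\in\{D_-,D_+\}$.

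By (\ref{eqn:bY}), the restriction of $b^!$ to schemes over $Y$ is $b_{D_-}^!+b_{D_+}^!$. Together with functoriality of refined pull-backs, this gives
$$b^!c_1(\CO(D))a^!=\sum_{D'}b_{D'}^!a_D^!\,i^!\quad\mbox{and}\quad c_1(\CO(D'))b^!a^!=\sum_Db_{D'}^!a_D^!\,i^!,$$
where we suppress push-forward from $D\times_YD'$ to $W_t$. Hence $\theta_t=b^!a^!+i_*\nu_ti^!$, where $\nu_t$ is a sum of classes $P\,b_{D'}^!a_D^!$. Put $v_t=\rho_*\nu_t[S_k]$ and expand $\theta_{t'}\theta_t[S]$. The term involving both $\nu_t$ and $\nu_{t'}$ vanishes because $i^!i_*=0$. The other three terms are as stated, because $i^!$ and $i_*$ commute with refined pull-backs.
\end{proof}

\begin{lemma}\label{lem:hor}
We have $T_{t,t'}=T_{t',t}$ in $\Chow(Z)$, and $\ell\cap\ol T_t=\ell'\cap\ol T_t$ in $\Chow(I_{t,k})$.
\end{lemma}
\begin{proof}
The classes $T_{t,t'}$ and $T_{t',t}$ have absolute dimension $d+1$. By Lemma~\ref{lem:dim}(1) they are combinations of horizontal irreducible components of $Z$, so they can be compared on the generic fibre. There they are the \'etale correspondences attached to $\phi_t\phi_{t'}$ and $\phi_{t'}\phi_t$, and the spherical Hecke algebra is commutative.

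On $W_t$, the class $\ell-\ell'$ is the difference of the two pull-backs of the class of $D_-$. So $(\ell-\ell')\cap T_t$ is in the image of $i_*$, and is killed by $i^!$.
\end{proof}

\section{Intrinsic cycles}\label{sec:intrinsic}

\subsection{The convolution ring}

\subsubsection{Definition}\label{sss:intrinsic}
Let $z,z'\in I(k)$. By the Serre--Tate theorem, an isomorphism between the corresponding quasi-isogenies of $p$-divisible groups, with their additional structure, induces an isomorphism between the completions of $I$ at $z$ and $z'$. A $d$-cycle on $I_k$ is {\em intrinsic} if its pull-backs to the completions correspond under every such isomorphism. Let $\mathcal Z$ be the space of intrinsic $d$-cycles. By Lemma~\ref{lem:dim}(1), rational equivalence of $d$-cycles is equality.

The space $\mathcal Z$ is stable under transposition. It contains $\ol T_t$, because $T_t$ is the closure of a cycle on the generic fibre whose multiplicities depend only on the relative position of the two Tate modules.

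\begin{lemma}
The space $\mathcal Z$ is closed under convolution.
\end{lemma}
\begin{proof}
Grouping components by multiplicity, we reduce to two intrinsic cycles which are the classes of reduced closed subschemes $C$ and $C'$. By (\ref{eqn:rr}), $[C]*[C']$ is the $d$-cycle associated to
$$\sum_{u,v}(-1)^{u+v}\,\big[R^uc_*\mathcal{T}or_v^{\CO_{S_k}}(\CO_C,\CO_{C'})\big].$$
By the theorem on formal functions, the completions of these sheaves at $z=(x,y,\phi)$ are computed on the formal completion along $c^{-1}(z)$. This completion lies in the special fibre of
$$\mathrm{Def}(X_x)\times\CN_x\times\mathrm{Def}(X_y).$$
Since $\CN_x\to S$ is flat, the Tor sheaves may be formed over $\CN_{x,k}$. The pull-backs of $C$ and $C'$ to the first two and last two factors are determined by their completions at closed points, and so by hypothesis depend only on $X_x\to X_y$. The same is therefore true of the completed sheaves.
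\end{proof}

\subsubsection{Frobenius}
The schemes $S_k$ and $I_k$ are defined over $\F_{q^2}$. Let $\Fr:S_k\to S_k$ send $A$ to $A^{(q^2)}$, with the level structure transported by $q^{-1}$ times the relative Frobenius isogeny. This quasi-isogeny respects the polarizations, so it defines a section of $p_1$ and hence a $d$-cycle $\Gamma$ on $I_k$, which is clearly intrinsic. In terms of lattices it is $H\mapsto\tau^{-1}H$, so its height on the ordinary locus is $-1$.

Conjugation by this quasi-isogeny defines a map $\Fr_I:I_k\to I_k$. Both $\Fr$ and $\Fr_I$ are the $q^2$-Frobenius followed by an automorphism, so they are universal homeomorphisms of degree $q^{2d}$ on $d$-dimensional subvarieties. Hence
$$\Gamma*\Gamma^\dagger=\Gamma^\dagger*\Gamma=q^{2d}\quad\mbox{and}\quad\Gamma^\dagger*[C]*\Gamma=q^{2d}[\Fr_I(C)]$$
for any irreducible $C$ of dimension $d$.

\begin{lemma}\label{lem:frob}
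The cycle $\Gamma$ is a central unit of $\mathcal Z$.
\end{lemma}
\begin{proof}
We must show that an intrinsic cycle has the same multiplicity along $C$ and $\Fr_I(C)$. If $C$ is basic, then $\Fr_I(C)=C$ by Lemma~\ref{lem:dim}(1) and \S\ref{sss:dim}(b). Otherwise take a general closed point $z$ of $C$, which is ordinary. Applying $\tau^{-1}$ to both lattices changes neither the height nor the pair $(\Lambda,\Lambda')$. So $z$ and $\Fr_I(z)$ have isomorphic quasi-isogenies by Lemma~\ref{lem:ord}(1).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:C}(1)}
Let $\mathcal Z_0\subset\mathcal Z$ consist of the cycles all of whose ordinary components have height zero; basic components are allowed. It is a subring, since isogenies preserve slopes and heights add.

We claim that transposition fixes every element of $\mathcal Z_0$. If $C$ is an ordinary component of height zero and $z$ is a general closed point of $C$, then $z$ and $z^\dagger$ have isomorphic quasi-isogenies by Lemma~\ref{lem:ord}(1). So $C$ and $C^\dagger$ occur with the same multiplicity. If $C$ is the image of $V\times V'$, then by \S\ref{sss:dim}(b) and the Cartan decomposition some change of framing interchanges $V$ and $V'$. It takes each point of $V\times V'$ to a point of $V'\times V$ with isomorphic quasi-isogeny, and it matches the germs of the two subvarieties. So again the multiplicities agree.

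Since transposition reverses products, $\mathcal Z_0$ is commutative. The isomorphisms of \S\ref{sss:intrinsic} preserve the slopes and the height at the generic point of each branch. Hence any element of $\mathcal Z$ is the sum of an intrinsic basic cycle and finitely many intrinsic ordinary cycles of constant height. This shows that $\mathcal Z=\sum_{h\in\Z}\Gamma^h*\mathcal Z_0$, and Lemma~\ref{lem:frob} completes the proof. \qed

\section{The vertical term}\label{sec:vertical}

\subsection{A stack of pairs of lattices}

\subsubsection{Preliminaries}\label{sss:perf}
Push-forward along a finite universal homeomorphism is an isomorphism on rational Chow groups. A finite diagram of perfections of $k$-schemes of finite type, with vector bundles and sections, descends to a diagram of schemes of finite type, and any two descents have a common refinement. Such perfect schemes therefore have Chow groups, with proper push-forward, Chern classes, localized top Chern classes and pull-back to flag bundles.

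If $B$ and $B'$ are perfections of smooth schemes, then by \S\ref{sss:gen} classes on a $B$-scheme can be pulled back along any morphism $B'\to B$. This preserves relative dimension and commutes with the operations just listed. It depends on the smooth models only through powers of $p$, and we fix the models once and for all. All of this extends to quotient stacks by the approximations of \cite{EG}, as does Lemma~\ref{lem:chern}. In this section we omit perfections from the notation.

\subsubsection{Construction of the stack}
Put $H=O_R^n$. Let $M$ be the perfect scheme of $\sigma^{-1}$-linear maps $\beta:H^\vee/\varpi^4\to H/\varpi^4$ whose determinant is $\varpi$ times a unit, and let $K$ be the group $R\mapsto\GL_n(O_R/\varpi^4)$. The scheme $M$ is open in the product of an affine space with the variety of matrices of corank one, so it is smooth of dimension $4n^2-1$. Dieudonn\'e theory gives a morphism
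$$S_k\longrightarrow\gS:=[M/K].$$

Suppose that $\varpi H\subset H'\subset\varpi^{-1}H$. For any lift of $\beta$ we have $H'^\sharp\supset\varpi^2H$, and changing the lift changes its values on $H'^\vee$ by elements of $\varpi^3H$. So the constructions of \S\ref{sss:lattices} make sense over $\gS$ for such lattices.

Let $\gI$ be the stack, proper over $\gS$, of lattices $H'$ with $H'^\sharp\subset H'$ whose position relative to $H$ is $\lambda_s$ for some $s\le r$. By Lemma~\ref{lem:dim}(3), its pull-back to $S_k$ is $I_{t,k}$. It carries the line bundles $\CL=H/H^\sharp$ and $\CL'=H'/H'^\sharp$, with classes $\ell$ and $\ell'$.

\begin{proposition}\label{prop:gen}
The $\Q[\ell,\ell']$-module $\Chow(\gI)$ is generated by classes of relative dimension zero over $\gS$.
\end{proposition}
\begin{proof}
By the localization sequence it suffices to partition $\gI$ into locally closed pieces of relative dimension zero, each with Chow group generated over $\Q[\ell,\ell']$ by its fundamental class. We first stratify by $s$.

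Fix $H'$ in position $\lambda=\lambda_s$, with stabilizer $K_s\subset K$. Let $\mathcal A$ be the affine space of all $\beta$ modulo $\varpi^4$ with $\beta(H'^\vee)\subset H'$. In adapted bases this says that $\beta_{uv}$ is divisible by $\varpi^{\lambda_u+\lambda_v}$. So $\mathcal A$ has codimension
$$2s^2+2s(n-2s)=\dim K/K_s$$
in the space of all matrices. The stratum is $[(M\cap\mathcal A)/K_s]$.

Put $H_-=H\cap H'$, $H_0=H$ and $H_+=H+H'$. As in Lemma~\ref{lem:dim}(3), this is a chain of the kind considered in \S\ref{sss:lattices}, with $s$ in place of $r$. The group $K_s$ maps onto $\prod_j\GL(\CG_j)$ with connected unipotent kernel. Every $\beta\in\mathcal A$ is block triangular modulo $\varpi$, with diagonal blocks the maps $\beta_j$ of Lemma~\ref{lem:chern}. For $\beta\in M\cap\mathcal A$, at least one $\beta_j$ is singular, and each has corank at most one by the proof of that lemma. The stratum is thus the union of the closed substacks $\gI_j$ on which $\beta_j$ has corank one. Each non-empty $\gI_j$ is smooth, of relative dimension zero over $\gS$.

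The map $\beta\mapsto\beta_j$ is an equivariant fibration of $\mathcal A$ in affine spaces. Moreover the variety of corank one matrices is open in a vector bundle over the projective space of their cokernels. It follows that the Chow ring of $\gI_j$ is generated by the Chern classes of $\CG_-,\CG_0,\CG_+$ and of $\mathrm{coker}\,\beta_j$. The last bundle is one of $\CL_-,\CL,\CL_+$. By Lemma~\ref{lem:chern}, the ring is therefore generated by $\ell_-$, $\ell$ and $\ell_+$.

Finally, the exact sequence $0\to H_-\to H\oplus H'\to H_+\to0$ and its image under $\sharp$ give an exact sequence
$$0\to\CL_-\to\CL\oplus\CL'\to\CL_+\to0.$$
On $\gI_-$ the map $\CL_-\to\CL$ vanishes, so $\ell_-=\ell'$ and $\ell_+=\ell$. On $\gI_+$ the map $\CL\to\CL_+$ vanishes, so $\ell_-=\ell$ and $\ell_+=\ell'$. Outside these two substacks both maps are invertible, so $\ell_\pm=\ell$. The pieces $\gI_-$, $\gI_+-\gI_-$ and $\gI_0-(\gI_-\cup\gI_+)$ are thus as required.
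\end{proof}

\subsection{Equations for the components}
We now show that the classes $a_D^!$ and $b_D^!$ can be constructed from lattices alone.

Over $S_k$, form the bundle of flags $\varpi H_0\subset\varpi H_+\subset H_-\subset H_0$ with steps of length $r$, $n-2r$, $r$. It has relative dimension $2rn-3r^2$. Inside it, $D_-$ and $D_+$ are cut out by the successive vanishing of the following maps of vector bundles, each defined on the zero locus of the preceding ones:
\begin{align*}
D_-:&\quad\frac{H_-}{\varpi H_0}\to\frac{H_0}{H_0^\sharp},&&\frac{H_+^\sharp}{\varpi H_0^\sharp}\to\frac{H_0^\sharp}{H_-},&&\frac{\varpi H_-^\sharp}{\varpi H_0^\sharp}\to\frac{H_-}{\varpi H_+};\\
D_+:&\quad\frac{H_0}{H_0^\sharp}\to\frac{\varpi^{-1}H_0^\sharp}{H_-^\sharp},&&\frac{H_-^\sharp}{H_0}\to\frac{\varpi^{-1}H_0}{H_+},&&\frac{H_+^\sharp}{\varpi H_-^\sharp}\to\frac{H_0}{H_-}.
\end{align*}
Indeed in each row the first map imposes the equation of the divisor, and the other two impose $H_+^\sharp\subset H_-$ and $H_-^\sharp\subset H_+$. They are sections of bundles of ranks $n-r$, $(n-r)(r-1)$ and $r(n-2r)$, whose sum is $2rn-3r^2$.

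Over $Y$ we have $H_+^\sharp\subset H_-\subset H_-^\sharp\subset H_+$. Form the Grassmannian of lattices $H_0$ midway between $H_-$ and $H_+$, which has relative dimension $r^2$. Here the equations are
\begin{align*}
D_-:&\quad H_-/H_+^\sharp\to H_-^\sharp/H_0^\sharp,&&H_0^\sharp/H_-\to H_+/H_0;\\
D_+:&\quad H_0/H_-\to H_+/H_-^\sharp,&&H_0^\sharp/H_+^\sharp\to H_-^\sharp/H_0.
\end{align*}
The ranks are $r$ and $r(r-1)$, whose sum is $r^2$.

Pulling back to the flag bundle and applying the successive localized top Chern classes, we obtain bivariant classes $e_D$ for $D\to S_k$ and $e'_D$ for $D\to Y$, both of relative dimension zero.

\begin{lemma}\label{lem:euler}
For $D=D_\pm$, the classes $e_D$ and $e'_D$ are non-zero rational multiples of $a_D^!$ and $b_D^!$ respectively.
\end{lemma}
\begin{proof}
Since $S_k$ and $Y$ are smooth, it suffices to evaluate on their fundamental classes. The zero locus $D$ has the expected dimension $d$, so the result is a combination of the components of $D$ with positive multiplicities. The multiplicity of a component can be computed on the completed local rings at any of its closed points, and so depends only on the chain of $p$-divisible groups at that point. By Lemma~\ref{lem:dim}(2) we may take the point to be ordinary. Lemma~\ref{lem:ord}(2) then shows that all the multiplicities are equal.
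\end{proof}

\subsection{Proof of Theorem~\ref{thm:C}(2)}
Consider a term (\ref{eqn:term}). By Lemma~\ref{lem:euler} we may replace $b_{D'}^!a_D^!$ by $e'_{D'}e_D$. All the lattices $H_-,H_+,H'$ chosen in these two constructions lie between $\varpi H$ and $\varpi^{-1}H$. The constructions can therefore be carried out over $\gS$, where they give a class on a stack proper over $\gI$. The line bundles occurring in $P$ are defined on that stack. Hence the term is the pull-back of a class on $\gI$.

By Proposition~\ref{prop:gen}, it is then a combination of classes $\ell^i\ell'^j\cap C$, where $C$ is the pull-back of a cycle of relative dimension zero on $\gI$. Thus $C$ is a $d$-cycle on $I_{t,k}$, and it remains to see that it is intrinsic. Since $\dim I_{t,k}\le d$, its coefficients are multiplicities of a proper intersection, given by Serre's Tor formula. They may therefore be computed after flat base change to the completion of $S_k$ at a closed point $x$. Over this completion the morphism to $\gS$ is determined by the universal deformation of $X_x$. So $C$ is intrinsic. \qed

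\section{Proof of Theorem~\ref{thm:A}}

\subsection{The global identity}

\begin{theorem}\label{thm:global}
We have $\kappa_{t,t'}=\kappa_{t',t}$ in $G_0(Z)\otimes\Q$.
\end{theorem}
\begin{proof}
Let $C$ be an intrinsic $d$-cycle on $I_{t',k}$. By Lemma~\ref{lem:hor}, the class of the line bundle may be moved from one end of $\ol T_t$ to the other. Using Theorem~\ref{thm:C}(1), which is an equality of cycles, we find that in $\Chow(Z_k)$
$$\ol T_t*(\ell^i\ell'^j\cap C)=\ell^i\ell'^j\cap(\ol T_t*C)=\ell^i\ell'^j\cap(C*\ol T_t)=(\ell^i\ell'^j\cap C)*\ol T_t.$$
Theorem~\ref{thm:C}(2) now gives $\ol T_t*v_{t'}=v_{t'}*\ol T_t$, and the same holds with $t$ and $t'$ exchanged. Since also $T_{t,t'}=T_{t',t}$, Proposition~\ref{prop:dec} shows that $\rr(\kappa_{t,t'})=\rr(\kappa_{t',t})$.
\end{proof}

\subsection{Passage to Rapoport--Zink spaces}
Choose a basic point of $S$. By \S\ref{sss:unif} it gives flat morphisms from $\CN$, $\CN^{[t]}$ and $\CN^{[0,t]}$ to the corresponding integral models, under which $a$ and $b$ pull back to the maps of the Introduction. The same holds for $t'$.

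Let $\widehat Z=\CN\times_{S,p_1}Z$. Transporting the framing along the universal quasi-isogeny identifies it with $Z\times_{p_2,S}\CN$, so it has two proper projections $p_1,p_2$ to $\CN$. A coherent sheaf $\CF$ on $Z$ pulls back to a coherent sheaf $\widehat\CF$ on $\widehat Z$, and this operation is exact. Put $B=\CT^t\CT^{t'}(A)\cup\CT^{t'}\CT^t(A)$. The formula
$$\Phi_{\CF}(\xi)=Rp_{2*}\big(Lp_1^*\xi\otimes^L\widehat\CF\big)$$
then defines a homomorphism
$$\Phi:G_0(Z)\longrightarrow\mathrm{Hom}\big(K^A(\CN),K^B(\CN)\big).$$

Refined pull-backs on Grothendieck groups commute with proper push-forward, with flat pull-back and with tensoring by perfect complexes. These compatibilities come from the usual spectral sequences, which apply equally to locally Noetherian formal schemes and respect supports. Moving all the push-forwards in $\T^{t'}\circ\T^t$ to the end therefore gives
$$\T^{t'}\circ\T^t=\Phi_{\kappa_{t,t'}},\quad\mbox{and likewise}\quad\T^t\circ\T^{t'}=\Phi_{\kappa_{t',t}}.$$
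By Theorem~\ref{thm:global}, some integer $N\ge1$ kills $\kappa_{t,t'}-\kappa_{t',t}$ in $G_0(Z)$. It does not depend on $A$, and this proves Theorem~\ref{thm:A}. \qed

\end{document}
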